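\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem 1}
\newtheorem*{theoremb}{Theorem 2}

\begin{document}

\title{A short proof that conjugacy of finite lists in a hyperbolic group
can be tested in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buckley and Holt showed that, in a fixed word-hyperbolic group, the conjugacy
and centraliser problems for lists of $m$ words of length at most $\mu$ can be
solved in time $O(m\mu)$. A short proof of both results is given, with no
restriction on torsion. Either the problem reduces to consulting a finite
table, or all short conjugating elements lie near a single geodesic, whose
vertices can be tested all at once by string matching.
\end{abstract}

\section{Introduction}

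In \cite{BuH}, Buckley and Holt solve the conjugacy problem for finite lists
of elements of a word-hyperbolic group in linear time. Bridson and Howie
\cite{BrH} had given a quadratic algorithm for torsion-free groups, and
Epstein and Holt \cite{EH} a linear one for single elements. The purpose of
this paper is to give a simpler proof of the main theorem of \cite{BuH}.

\begin{theorema}
Fix a word-hyperbolic group $G$ and a finite generating set. For lists
$A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_m)$ of words of length at most $\mu$
in the generators and their inverses, one can decide in time $O(m\mu)$ whether
$A^g=B$ for some $g\in G$, and produce such a $g$ when there is one.
\end{theorema}

The second theorem of \cite{BuH} needs only a little more.

\begin{theoremb}
With $G$ and $A$ as above, generators for the centraliser $C_G(A)$ can be
computed in time $O(m\mu)$.
\end{theoremb}

Running times refer to the RAM model used in \cite{BuH,EH}, and implied
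constants depend only on the group and its generating set. Apart from the
basic inequalities of hyperbolic geometry, we quote two results: Shapiro's
linear time reduction to shortlex form, and the Knuth--Morris--Pratt string
matching algorithm. No result on conjugacy is assumed, so the case $m=1$ is
reproved along the way.

The only earlier proof that we know of is that of \cite{BuH}, which is adapted
to compressed words in \cite{HLS}. When $a_1$ has infinite order, it uses the
shortlex straight powers, roots and centralisers of \cite{EH} to put the
conjugating element in the form $py^ns$. It then analyses the sequences of
conjugates by $y^n$, and solves a system of congruences for $n$. Torsion is
treated by an inductive shortening procedure, together with two bounds from
\cite{BrH} and, for centralisers, the theory of biautomatic groups.

None of these steps is needed here. The main new ingredient is
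Proposition~\ref{prop:scan}: for \emph{any} geodesic and \emph{any} elements
$u,v$, all vertices of the geodesic that conjugate $u$ to $v$ can be found in
linear time. A list is then handled by intersecting $m$ sets of vertices.
Section~\ref{sec:inf} does this when the lists begin with suitable elements of
infinite order, whose powers supply the geodesic. Section~\ref{sec:gen} shows
that either such elements occur among $3m$ obvious candidates, or conjugating
each list by half of its longest entry makes all entries bounded,
independently of $m$.

Several ideas are borrowed. Half-cyclic conjugates and string matching are
used in \cite{EH}, a complete list of matches is used for virtually free
groups in \cite{DDM}, and word differences come from the theory of automatic
groups \cite{ECHLPT}. Lemmas~\ref{lem:powers} and~\ref{lem:shift} are standard
(compare \cite[Chapter~9]{CDP} and the quadrilateral lemma in
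\cite[Section~3.3]{BuH}). Lemmas~\ref{lem:shorten} and~\ref{lem:table} give
bounds on conjugating elements of the kind proved in \cite{BrH}. We prove the
first by counting commutators, as Paulin does in \cite{Pau}, and the second by
the usual pigeonhole argument. Lemma~\ref{lem:serre} is a form of Serre's
lemma on trees \cite{Ser}. Versions for hyperbolic spaces appear in \cite{Kou}
and \cite[Theorem~1.4]{BF}; what matters here is that the almost fixed point
can be read off from the input.

\section{Notation}

Let $X=X^{-1}$ be the generating set, with a fixed order, and let $d$ be the
metric on the Cayley graph. We write $|g|=d(1,g)$ and $u^g=g^{-1}ug$, so that
$|u^g|=d(g,ug)$. A \emph{conjugator} is an element $g$ with $A^g=B$. We take
$m,\mu\ge1$.

The Gromov product is $(x,y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$. It is at least
$d(p,x)-d(x,y)$, and moving one of the three points by a distance $r$ changes
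it by at most $r$. Fix an integer $\delta\ge1$ for which triangles are
\emph{$\delta$-thin}: if $0\le t\le(x,y)_p$, then the points at distance $t$
from $p$ on any geodesics $[p,x]$ and $[p,y]$ are at most $\delta$ apart.
This has the following familiar consequences \cite{ABC,CDP}. For vertices
$p,x,y$, every geodesic $[x,y]$ has a vertex within $(x,y)_p+\delta$ of $p$.
Also
\begin{gather}
(x_0,x_k)_p\ \ge\ \min_{1\le i\le k}(x_{i-1},x_i)_p-(k-1)\delta,
\label{eq:chain}\\
d(x,z)+d(y,p)\ \le\ \max\{d(x,y)+d(z,p),\ d(y,z)+d(x,p)\}+2\delta.
\label{eq:four}
\end{gather}

The \emph{shortlex form} $\pi(g)$ is the lexicographically first of the
shortest words representing $g$. Every subword of a shortlex form is a
shortlex form. The two results that we quote are as follows.

\begin{lemma}[Shapiro; proved in \cite{EH}]\label{lem:shapiro}
From a word of length $n$ representing $g$, one can compute $\pi(g)$ in time
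$O(n)$.
\end{lemma}

\begin{lemma}[\cite{KMP}]\label{lem:kmp}
All positions at which one word occurs as a subword of another can be found in
time linear in the sum of their lengths.
\end{lemma}

Group elements, including the entries of $A$ and $B$, are always stored in
shortlex form, and Lemma~\ref{lem:shapiro} is used without further comment.

Let $\hat u$ be the element represented by the first $\lfloor|u|/2\rfloor$
letters of $\pi(u)$. The \emph{half-cyclic conjugate} of $u$ is
$u_C=u^{\hat u}$; clearly $|u_C|\le|u|$. The \emph{stable length}
$\ell(u)=\lim_{n\to\infty}|u^n|/n$ exists by subadditivity. It is invariant
under conjugation, and $n\ell(u)=\ell(u^n)\le|u^n|$ for $n\ge1$.

We use three constants: $L=14\delta$, the number $V$ of elements of length at
most $8\delta$, and $M=V!$.

\section{The infinite order case}\label{sec:inf}

In this section Theorems 1 and 2 are proved for lists satisfying
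\begin{equation}
|a_1|\le|b_1|\qquad\mbox{and}\qquad L<|b_1|\le\ell(b_1)+3\delta.
\tag{$*$}
\end{equation}
The first two subsections concern arbitrary elements of $G$.

\subsection{Conjugating by the vertices of a geodesic}

In a tree, a path from a point of one segment to a point of another extends to
a path between endpoints of the two segments. The same is true up to bounded
error in $G$. So all conjugates of $u$ by the vertices of a geodesic can be
read off from just four words.

\begin{proposition}\label{prop:scan}
Let $P$ be a geodesic with vertices $p_0,\ldots,p_n$, specified by $p_0$ and
its label, and let $u,v\in G$. The set $\{t: u^{p_t}=v\}$ can be computed in
time $O(1+n+|p_0|+|u|+|v|)$.
\end{proposition}

\begin{proof}
There are four ways to choose an endpoint $e$ of $P$ and an endpoint $f$ of
the translate $uP$. For each, compute $\pi(e^{-1}f)$, let $W$ be the geodesic
from $e$ to $f$ with this label, and prepare the following arrays.
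\begin{enumerate}
\item[(a)] Starting at $e$, walk along $P$ and $W$ at the same speed. Record
the successive differences $x^{-1}w$ between the current vertices $x\in P$ and
$w\in W$, until a path ends or the difference has length greater than
$\delta$. Each difference is determined by the previous one and two edge
labels, so it is found in a fixed finite table. Do the same for $uP$ and $W$,
starting at $f$.
\item[(b)] For all $h,k\in G$ of length at most $\delta$, use
Lemma~\ref{lem:kmp} to mark the occurrences of $\pi(h^{-1}vk)$ and of
$\pi(k^{-1}v^{-1}h)$ in the label of $W$.
\end{enumerate}
This takes linear time. We show that each $t$ can now be tested in constant
time.

Put $x=p_t$ and $y=up_t$. Of the four pairs $(e,f)$, choose one that maximises
\[ d(e,f)-d(e,x)-d(f,y). \]
The first term is known, and each of the others is $t$ or $n-t$. If $e'$ is
the other endpoint of $P$, then maximality gives
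$d(e,f)-d(e',f)\ge d(e,x)-d(e',x)$. Adding $d(e,e')=d(e,x)+d(e',x)$, we obtain
\[ (e',f)_e\ge d(e,x). \]
By thinness, the walk from $e$ in (a) reaches $x$. Symmetrically, the walk
from $f$ reaches $y$.

Let $w_0=e,w_1,\ldots$ be the vertices of $W$, and put $i=d(e,x)$ and
$j=d(e,f)-d(f,y)$. We have shown that $h=x^{-1}w_i$ and $k=y^{-1}w_j$ were
recorded in (a). Since $u^{p_t}=x^{-1}y$, we have $u^{p_t}=v$ if and only if
$w_i^{-1}w_j=h^{-1}vk$. If $i\le j$, this says that the subword between $w_i$
and $w_j$, which is a shortlex form, is $\pi(h^{-1}vk)$. If $j<i$, it says
that the subword between $w_j$ and $w_i$ is $\pi(k^{-1}v^{-1}h)$. Either
condition is decided by comparing two lengths and reading one mark from (b).
\end{proof}

\subsection{Powers and translations}

\begin{lemma}\label{lem:powers}
Let $u\in G$ and $\sigma=|u^2|-|u|-2\delta$. Then:
\begin{enumerate}
\item[(i)] $\ell(u)\ge\sigma$, and if $\sigma>0$ then $|u^n|$ increases with
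$n\ge0$;
\item[(ii)] $|u_C|\le\ell(u)+3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\sigma>0$. For $n\ge1$, inequality \eqref{eq:four}
with $(x,y,z,p)=(1,u,u^2,u^{n+1})$ reads
$\max\{|u^{n-1}|,|u^{n+1}|\}\ge|u^n|+\sigma$. Since $|u|\ge\sigma$, induction
gives $|u^{n+1}|\ge|u^n|+\sigma$ for all $n\ge0$.

(ii) Let $k=\lfloor|u|/2\rfloor$. The vertices $\hat u$ and $u^{-1}\hat u$ lie
on geodesics $[1,u]$ and $[1,u^{-1}]$, at distances $k$ and $|u|-k$ from $1$.
Thinness at $t=\min\{k,(u,u^{-1})_1\}$, followed by (i), gives
\[
|u_C|=d(u^{-1}\hat u,\hat u)\le|u|-2t+\delta
\le\max\{1,|u^2|-|u|\}+\delta\le\ell(u)+3\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\gamma:[0,n]\to\Gamma$ be a geodesic from $1$ to $g$ in the Cayley graph
$\Gamma$. For $u\in G$ put $\kappa(u)=|ug|-|g|$, so that $|\kappa(u)|\le|u|$.
If $|u|\le t\le n-|u^g|$, then
\[ d\bigl(u\gamma(t),\gamma(t+\kappa(u))\bigr)\le2\delta. \]
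\end{lemma}

\begin{proof}
Let $\beta$ be a geodesic from $1$ to $ug$. As $(u,1)_{ug}\ge n-|u|\ge n-t$,
the point $u\gamma(t)$ is within $\delta$ of $\beta(t+\kappa(u))$. As
$(ug,g)_1\ge|ug|-|u^g|\ge t+\kappa(u)$, this in turn is within $\delta$ of
$\gamma(t+\kappa(u))$.
\end{proof}

\subsection{Locating the conjugators}

For the rest of the section assume $(*)$, and put $R=4M\mu$. We show that only
conjugators of length less than $R$ matter, and that they lie near one
geodesic.

\begin{lemma}\label{lem:shorten}
If $g$ is a conjugator with $|g|\ge R$, then $z=a_1^M$ centralises $A$, and
one of the conjugators $z^{\pm1}g$ is shorter than $g$.
\end{lemma}

\begin{proof}
Take $\gamma$ and $\kappa$ as in Lemma~\ref{lem:shift}, and put
$x=\gamma(R/2)$. Let $S$ consist of the $a_i$ and the powers $a_1^j$ with
$|j|\le M$. Every $u\in S$ has $|u|,|u^g|\le R/4$, so two applications of
Lemma~\ref{lem:shift} give
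\begin{equation}\label{eq:twice}
d\bigl(uvx,\ \gamma(R/2+\kappa(u)+\kappa(v))\bigr)\le4\delta
\qquad(u,v\in S).
\end{equation}
Hence $d(uvx,vux)\le8\delta$, so the commutator $u^{-1}u^v$ is one of the $V$
elements that move $x$ by at most $8\delta$. Take $u=a_i$ and $v=a_1^j$ for
$0\le j\le V$. Two of these commutators coincide, so $a_i$ commutes with
$a_1^e$ for some $1\le e\le V$, and therefore with $z$.

Next, \eqref{eq:twice} with $u=z^{-1}$ and $v=z$ gives
$\kappa(z^{-1})+\kappa(z)\le4\delta$. If neither term were negative, then
$0\le\kappa(z)\le4\delta$, and Lemma~\ref{lem:shift} would give
$\ell(z)\le d(x,zx)\le6\delta$. But $\ell(z)=M\ell(b_1)>11\delta$ by $(*)$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $N=\lceil4R/|b_1|\rceil$, and let $P$ be a geodesic from $a_1^{-N}$ to
$a_1^N$. Every conjugator $g$ with $|g|<R$ is within $8\delta$ of a vertex of
$P$.
\end{lemma}

\begin{proof}
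Write $u=a_1$ and $v=b_1$, so that $u^kg=gv^k$ for all $k$. By $(*)$,
\[
|v^2|\ge2\ell(v)\ge2|v|-6\delta\qquad\mbox{and}\qquad
|v^N|\ge N\ell(v)\ge N|v|/2\ge2R.
\]
Since $|v|>14\delta$, Lemma~\ref{lem:powers}(i) shows that
$|v^N|\ge|v^{N-1}|$. Therefore
\begin{align*}
(u^{-1}g,ug)_g&=(v^{-1},v)_1\le3\delta,\\
(u^{\pm1}g,u^{\pm N}g)_g&=(v^{\pm1},v^{\pm N})_1\ge|v|/2>7\delta,\\
(u^{\pm N}g,u^{\pm N})_g&\ge|v^N|-|g|>R>7\delta.
\end{align*}
Apply \eqref{eq:chain} at $g$ to the sequence
$u^{-1}g,\ u^{-N}g,\ u^{-N},\ u^N,\ u^Ng,\ ug$. One of the five products of
consecutive terms is at most $7\delta$, and it can only be $(u^{-N},u^N)_g$.
\end{proof}

\subsection{Testing conjugacy of $A$ and $B$}

Let $P$ be the geodesic from $a_1^{-N}$ labelled by $\pi(a_1^{2N})$, with
vertices $p_0,\ldots,p_n$. It is computed in time $O(\mu)$, because
$N|a_1|\le N|b_1|\le4R+\mu$. Put
\[ T=\{(t,h):\ 0\le t\le n,\ |h|\le8\delta,\ A^{p_th}=B\}. \]
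The last condition says that $a_i^{p_t}=hb_ih^{-1}$ for all $i$. So for each
of the $V$ elements $h$ we apply Proposition~\ref{prop:scan} $m$ times and
intersect the resulting subsets of $\{0,\ldots,n\}$. This finds $T$ in time
$O(m\mu)$.

If $A$ and $B$ are conjugate, a shortest conjugator has length less than $R$
by Lemma~\ref{lem:shorten}, so $T$ is nonempty by Lemma~\ref{lem:near}. We
return \textsc{False} if $T$ is empty, and otherwise $p_th$ for any
$(t,h)\in T$. This proves Theorem 1 under assumption $(*)$.

\subsection{Finding the centraliser of $A$}

Compute $T$ with $B=A$, and let $s=|p_0|$. Select all pairs in $T$ with
$|t-s|\le24\delta$. Select also one pair with least $t>s+24\delta$ and one
with greatest $t<s-24\delta$, where these exist. Return the corresponding
elements $p_th$; there are $O(1)$ of them, each of length $O(\mu)$.

We show by induction on $|g|$ that they generate every $g\in C_G(A)$. If
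$|g|\ge R$, then Lemma~\ref{lem:shorten} writes $g$ as a product of two
shorter elements of $C_G(A)$, since $|z|<R$. Otherwise $g=p_th$ with
$(t,h)\in T$, by Lemma~\ref{lem:near}. If this pair was not selected, then
some returned element $g'=p_{t'}h'$ has $|t-t'|<|t-s|-24\delta$. Hence
\[ |g'^{-1}g|\le|t-t'|+16\delta<|t-s|-8\delta\le|p_t|-8\delta\le|g|, \]
and induction applies to $g'^{-1}g$. This proves Theorem 2 under assumption
$(*)$.

\section{Conjugacy of general lists}\label{sec:gen}

We now reduce arbitrary lists either to lists satisfying $(*)$ or to one of
finitely many instances.

\subsection{Bounding element length}

\begin{lemma}\label{lem:serre}
Suppose that $|u|\le|a|$, and that $a_C$, $u_C$ and $(au)_C$ have length at
most $L$. Then $|u^{\hat a}|\le6L$.
\end{lemma}

\begin{proof}
Put $c=\hat a$ and $w=au$, and write $d(c,uc)=L+4r$. We may assume that
$r\ge0$. Since $u$ moves $\hat u$ by at most $L$, we have $d(c,\hat u)\ge2r$.
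As $|\hat u|\le|c|$, it follows that $(1,\hat u)_c\ge r$. Also
$d(\hat u,u^{\pm1}c)\le d(\hat u,c)+L$, so $(\hat u,u^{\pm1}c)_c\ge2r$. By
\eqref{eq:chain},
\[ (1,u^{\pm1}c)_c\ge r-\delta. \]
Now $d(w^{-1}c,u^{-1}c)=d(c,ac)\le L$, and so
\begin{align*}
(1,w^{-1}c)_c&\ge(1,u^{-1}c)_c-L\ge r-\delta-L,\\
(wc,a)_c&\ge(auc,a)_{ac}-L=(uc,1)_c-L\ge r-\delta-L.
\end{align*}
For the same reason $d(c,wc)\ge4r$. Since $\ell(w)\le|w_C|\le L$,
Lemma~\ref{lem:powers}(i) applied to $w^c$ gives
$d(c,w^2c)\le d(c,wc)+L+2\delta$. Thus
\[
(w^{-1}c,wc)_c=d(c,wc)-\tfrac12d(c,w^2c)\ge2r-\delta-L/2\ge r-\delta-L.
\]
But $c$ lies on a geodesic $[1,a]$, so \eqref{eq:chain} for the sequence
$1,\ w^{-1}c,\ wc,\ a$ yields $0=(1,a)_c\ge r-3\delta-L$. Hence
$d(c,uc)\le5L+12\delta\le6L$.
\end{proof}

\subsection{Lists of bounded elements}\label{sec:table}

\begin{lemma}\label{lem:table}
Suppose that all entries of $A$ and $B$ have length at most $6L$, and let $Q$
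be the number of lists of $m$ elements of length at most $18L$. If there is a
conjugator, then there is one of length less than $Q$. Moreover, $C_G(A)$ is
generated by its elements of length less than $2Q$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic from $1$ to a conjugator $g$ with $|g|\ge Q$. For
every integer $t\in[0,|g|]$, the entries of $A^{\gamma(t)}$ have length at
most $18L$. This follows from the triangle inequality within $6L$ of either
end of $\gamma$, and from Lemma~\ref{lem:shift} elsewhere. So
$A^{\gamma(s)}=A^{\gamma(t)}$ for some $0\le s<t\le Q$. Then
$z=\gamma(s)\gamma(t)^{-1}$ centralises $A$, $|z|<2Q$, and
$|zg|\le s+|g|-t<|g|$. Both claims follow by induction on $|g|$, taking $B=A$
for the second.
\end{proof}

The conjugators and the centraliser depend only on the \emph{set} of pairs
$(a_i,b_i)$. When the entries have length at most $6L$, there are finitely
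many such sets. Lemma~\ref{lem:table} lets us tabulate answers to both
problems for all of them in advance, by finite searches. An instance of this
kind is then solved in time $O(m)$, by noting which pairs occur and consulting
the table.

\subsection{Solving the conjugacy and centraliser problems}

Let $A$ and $B$ be arbitrary, with $B=A$ for the centraliser problem. We may
replace them by $A^c$ and $B^{c'}$, where $|c|,|c'|\le\mu$, provided that each
output $g$ is then replaced by $cgc'^{-1}$. For the centraliser problem we
shall have $c=c'$. We may also exchange the lists and invert the output.

Let $j$ and $k$ be the least indices for which $|a_j|$ and $|b_k|$ are
maximal. Compute $u_C$ and $v_C$ for each of the $3m$ pairs
\[
(u,v)=(a_i,b_i),\quad(a_ja_i,b_jb_i),\quad(a_ka_i,b_kb_i)
\qquad(1\le i\le m).
\]
Note that every conjugator conjugates $u$ to $v$.

Suppose first that all of these half-cyclic conjugates have length at most
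$L$. By Lemma~\ref{lem:serre}, all entries of $A^{\hat a_j}$ and
$B^{\hat b_k}$ have length at most $6L$, and Section~\ref{sec:table} applies.

Otherwise, after exchanging the lists if necessary, some pair has $|v_C|>L$
and $|u_C|\le|v_C|$. Place $u$ at the front of $A$ and $v$ at the front of
$B$, which leaves the set of conjugators unchanged. Then conjugate the lists
by $\hat u$ and $\hat v$ respectively. The new lists have $m+1$ entries of
length at most $3\mu$, and begin with $u_C$ and $v_C$. They satisfy $(*)$ by
Lemma~\ref{lem:powers}(ii), so Section~\ref{sec:inf} applies.

In both cases the total time is $O(m\mu)$, which proves Theorems 1 and 2.
\qed

\end{document}
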